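# Dimension and depth of random monomial ideals in a growing number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Petrović, Silverstein, Stasi and Wilburne found coarse thresholds for the Krull dimension of a random monomial ideal in a fixed number of variables. We approximate the distribution of the dimension uniformly in the number of variables $n$, the degree bound $D$ and the probability $p$. This gives sharp thresholds, a Gumbel law and two-point concentration, in a range that is optimal up to a constant in the exponent. For $D\ge Kn$, with $K$ an absolute constant, we also prove that the projective dimension reaches $n$ at $\Theta(n)$ generators, and we prove their Cohen–Macaulay conjecture.

## 1. Introduction

Let $S=\Bbbk[x_1,\dots,x_n]$ over any field, and let $0<p<1$. Form a set $B$ by including each nonconstant monomial of degree at most $D$ independently with probability $p$, and put $I=(B)$. This is the model $\mathcal I(n,D,p)$ of [1]. We identify monomials with exponent vectors and write

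$$R_s=\binom{D+s}{s},\qquad N_s=R_s-1,\qquad \lambda=-\log(1-p),\qquad m=pN_n=\mathbb E|B|,\qquad d=\dim S/I .$$

"A.a.s." means with probability tending to 1.

### Previous results

**Dimension.** The threshold theorem of [1] (Theorem 3.4 and Corollary 1.2) says that for **fixed $n$** and $D\to\infty$, the event $d<t$ has threshold $p=D^{-t}$. Wilburne [2] found the critical window, also for fixed $n$: if $pD^t\to c$, then $\mathbb E d\to t-(1-e^{-c/t!})^{\binom nt}$. This is restated in [3], which estimates the degree in the same regime.

Results with $n\to\infty$ exist for different, squarefree models. They include thresholds for edge ideals [5] and concentration theorems for random graphs, uniform hypergraphs and set systems [6, 7, 8].

**Depth.** Conjectures 1 and 2 of [1] concern large $n$ and $D$. They predict that a.a.s. $S/I$ is Cohen–Macaulay only if $I=0$ or $d=0$, and that $\operatorname{pd}S/I=n$ unless $I=0$. De Loera, Hoşten, Krone and Silverstein [4] proved the analogues for **fixed $n$**, in the model where all generators have degree exactly $D$.

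I know of no earlier asymptotic theorem on the dimension or depth in $\mathcal I(n,D,p)$ with growing $n$, apart from what follows from the exact formulas of [1] for $d\in\{0,1,n-1,n\}$.

### New results

For $1\le t<n$, put
$$\gamma=\frac{D\log(n/t)}{\log n}.$$
Thus $\gamma\ge C$ is equivalent to $t\le n^{1-C/D}$.

**Theorem 1.** There is an absolute constant $C\ge 8$ such that, for all $n\ge2$, $D$, $p$ and $1\le t\le n^{1-C/D}$,
$$0\le \mathbb P(d<t)-\Bigl(1-(1-p)^{N_t}\Bigr)^{\binom nt}\le \frac{C}{(\gamma\,(n-t))^{1/100}} .$$

For $t=n$ the middle expression is exactly zero. For fixed $n$ and $D\to\infty$ we have $\gamma\to\infty$ and $N_t\sim D^t/t!$, so Theorem 1 contains both the thresholds of [1] and the window of [2]. If $D/(n\log n)\to\infty$, the error tends to zero uniformly over all $t$ and $p$. The theorem also applies when $D$ is a large constant and $n\to\infty$.

Put $\mu_t=\binom nt e^{-\lambda N_t}$. Let $t_*$ be the largest $t$ with $\mu_t\ge\log n$, or $0$ if there is none.

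**Theorem 2.** Let $n\to\infty$, with $D,p,t$ depending on $n$.

1. *(Sharp threshold.)* Suppose $1\le t\le n^{1-C/D}$, $\gamma(n-t)\to\infty$ and $\lambda N_t-\log\binom nt\to\theta\in\mathbb R$. Then
$$\mathbb P(d<t)\to\exp(-e^{-\theta}),$$
and the number of $t$-dimensional minimal primes of $I$ converges in law to $\mathrm{Poisson}(e^{-\theta})$.
2. *(Optimality of the range.)* This limit law for $\mathbb P(d<t)$ fails when $n^{1-1/(4D)}\le t\le n-\sqrt n$.
3. *(Two-point concentration.)* If $t_*+1\le n^{1-C/D}$ and $n-t_*\to\infty$, then a.a.s. $d\in\{t_*,t_*+1\}$.
4. *(Law of large numbers.)* If $D\to\infty$ and $t_*\to\infty$, with no other condition on $n,D,p$, then $d/t_*\to1$ in probability.

**Theorem 3.** There is an absolute constant $K$ with the following property. Suppose $D\ge Kn$ and $m\to\infty$, with $n$ bounded or not. Then a.a.s.:

1. $\min(n,m/K)\le \operatorname{pd}S/I\le\min(n,(1+o(1))m)$.
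2. $S/I$ is Cohen–Macaulay if and only if $d=0$.

Consequently $\mathbb P(S/I\text{ is Cohen–Macaulay})=(1-(1-p)^D)^n+o(1)$.

So for $D\ge Kn$, Conjecture 1 of [1] holds as soon as $I\neq0$ a.a.s. The conclusion of Conjecture 2 holds for $m\ge Kn$ and fails for $m\le n/2$.

Some lower bound on $D$ is necessary. Suppose $m\to\infty$ and $mD=o(\sqrt n)$. The expected number of pairs in $B$ sharing a variable is $O(m^2D^2/n)\to0$. Hence $I$ is a.a.s. a nonzero complete intersection of positive dimension, and $S/I$ is Cohen–Macaulay.

I do not determine the best constants, or the depth in general when $D<Kn$.

## 2. Proof of Theorem 1

Call $\sigma\subseteq[n]$ *independent* if no member of $B$ has support inside $\sigma$. Then $d$ is the largest size of an independent set, and the minimal primes of $I$ correspond to the maximal independent sets. The expected number of independent $t$-sets is $\mu_t$.

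For $0\le s\le t$ and $t\ge1$,

$$\frac{N_s}{N_t}\le\frac{R_s}{R_t}=\prod_{i=1}^D\frac{s+i}{t+i}=\prod_{i=s+1}^t\frac{i}{D+i}\le\Bigl(1+\frac Dt\Bigr)^{-(t-s)}\le\frac1{1+(t-s)D/t}. \tag{1}$$

Put $M=\binom nt$, $L=\log M$, $a=\log(n/t)$ and $k=\min(t,n-t)$. The usual binomial estimates give
$$\max\{ta,\ k\log(n/k),\ \log n\}\le L\le\min\{t(a+1),\ k\log n,\ n\}.$$
For $1\le j\le k$, let
$$h_j=\frac1M\binom tj\binom{n-t}j,\qquad r_j=\frac{N_{t-j}}{N_t},\qquad\text{and}\qquad \Delta=\sum_{j=1}^k h_j\,(M^{r_j}-1).$$
Here $h_j$ is the probability that a random $t$-set meets a given $t$-set in $t-j$ elements.

**Lemma 4.** If $\gamma$ exceeds an absolute constant, then $\Delta=O(\gamma^{-1/2}(n-t)^{-1/32})$, with an absolute implied constant.

*Proof.* Put $\varepsilon=\gamma^{-1/2}$, and note that $\gamma\le D$. We use two facts:

- $M^{r}-1\le LrM^r$ for $r\ge0$.
- Since $\sum h_j\le1$, any set of terms with $Lr_j\le1$ contributes at most $2\max Lr_j$.

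**Terms with $jD/t\le\sqrt\gamma$.** By (1), $1-r_j\ge jD/(2t\sqrt\gamma)$. Since $L\ge ta$, this gives $L(1-r_j)\ge\frac12\sqrt\gamma\,j\log n$. The $j$th term is at most $n^{2j}M^{r_j-1}\le n^{-j\sqrt\gamma/4}$, so these terms sum to $O(1/(\gamma n))$.

All remaining terms have $r_j\le\varepsilon$, by (1).

**Remaining terms when $a\le8$.** If $j\le k/100$, then, using $n/k\ge2$,
$$Mh_j\le(en/j)^{2j}\le(100en/k)^{k/50}\le(n/k)^{k/5}\le M^{1/5}.$$
There are at most $k\le 2L$ such terms, each at most $\varepsilon LM^{-1/2}$. Their sum is $O(\varepsilon n^{-1/4})$.

Now let $j>k/100$. Since $ta\le\min(8t,n-t)\le8k$, we have
$$D/t\ge y:=\frac{\gamma\log n}{8k},$$
and so $r_j\le(1+y)^{-j}$.

- If $y\le1$, then $Lr_j\le n^{1-\gamma/1600}$.
- If $y>1$, then $Lr_j\le k\log n\cdot y^{-1}2^{1-j}\le16k^22^{-k/100}/\gamma$.

In both cases $Lr_j=O(1/(\gamma k))$. This suffices, because $k\ge e^{-8}(n-t)$.

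**Remaining terms when $a>8$.** Put $s=t-j$. The term with $s=0$ vanishes, so assume $s\ge1$.

We claim that $tr_j/s\le2\varepsilon$. This is clear if $s\ge t/2$. Otherwise, note that $N_s/s$ is nondecreasing, because $N_s$ is convex in $s$ and $N_0=0$. Comparing $s$ with $\lfloor t/2\rfloor\ge t/3$ and using (1) gives $tr_j/s\le6/D\le2\varepsilon$. This proves the claim.

Since $L\le2ta$, the claim gives $Lr_j\le4\varepsilon as$. We also have
$$h_j\le\binom ts\Bigl(\frac tn\Bigr)^s\le\Bigl(\frac{et}{s}\Bigr)^se^{-as}.$$

Suppose $s\ge te^{-3a/4}$. Then $h_j\le e^{-as/8}$, and the term is $O(\varepsilon e^{-as/16})$. Moreover $as\ge\frac12\log n$, because either $a\ge\frac12\log n$ or $s\ge ne^{-7a/4}\ge n^{1/8}$. These terms therefore sum to $O(\varepsilon n^{-1/32})$.

Suppose $1\le s<te^{-3a/4}$. Then $t>e^{3a/4}>40$, so $n<t^{7/3}$.

- If $D\le te^{-a/2}$, then (1) gives $r_j\le((s+D)/t)^D\le(2e^{-a/2})^D\le n^{-\gamma/4}$.
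- Otherwise $D>t^{1/3}>n^{1/7}$, and $r_j\le(1+D/t)^{-t/2}\le(1+D/40)^{-20}=O(1/(\gamma n^2))$.

In both cases $Lr_j=O(1/(\gamma n))$. ∎

*Proof of Theorem 1.* Let $J_1,\dots,J_M$ be the indicators that the $t$-sets are independent. Put $X=\sum J_i$, $y=\lambda N_t$ and $\mu=\mu_t=e^{L-y}$. Two sets with $t-j$ common elements have covariance $e^{-2y}(e^{yr_j}-1)$. Hence
$$V:=\sum_{i\ne l}\operatorname{Cov}(J_i,J_l)=\mu^2\sum_jh_j(e^{yr_j}-1).$$

We use Newman's covariance argument [10]. For $0\le z\le1$, the variables $Y_i=z^{J_i}$ (with $0^0=1$) lie in $[0,1]$ and increase with $B$. Both $\prod_{i<l}Y_i$ and $\sum_{i<l}Y_i-\prod_{i<l}Y_i$ also increase with $B$. By Harris's inequality [9], increasing functions of independent variables have nonnegative covariance. Therefore
$$0\le\operatorname{Cov}\Bigl(\prod_{i<l}Y_i,\ Y_l\Bigr)\le\sum_{i<l}\operatorname{Cov}(Y_i,Y_l).$$
Telescoping over $l$ gives
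$$0\le\mathbb Ez^X-\bigl(1-(1-z)e^{-y}\bigr)^M\le V. \tag{2}$$
At $z=0$ the middle expression is the difference in Theorem 1.

Suppose $\mu\le1$. For $y\ge L$ and $0\le r\le1$ we have $e^{yr}-1\le(y/L)e^{y-L}(e^{Lr}-1)$. Thus $V\le(y/L)e^{L-y}\Delta\le2\Delta$.

Suppose $\mu\ge1$. Then $V\le\mu^2\Delta$, and Chebyshev's inequality gives $\mathbb P(X=0)\le1/\mu+\Delta$. The difference is therefore at most
$$\min(\mu^2\Delta,\ 1/\mu+\Delta)\le\Delta^{1/3}+\Delta .$$
Lemma 4 completes the proof. ∎

## 3. Proof of Theorem 2

Suppose $1\le t\le n^{1-C/D}$ and $\mu_t\le\log n$. Then $\lambda N_t\ge L/2\ge ta/2$. Also $N_{t+1}-N_t=R_tD/(t+1)\ge N_tD/(2t)$. Consequently
$$\mu_{t+1}\le n\mu_te^{-aD/4}=\mu_t\,n^{1-\gamma/4}\le(\log n)/n. \tag{3}$$

**Part 1.** Here $\mu_t\to e^{-\theta}$ and $V=O(\Delta)\to0$. By (2), $X$ converges in law to $\mathrm{Poisson}(e^{-\theta})$. By (3), a.a.s. every independent $t$-set is maximal.

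**Part 2.** We can generate $B$ by drawing $\mathrm{Poisson}(\lambda N_n)$ independent uniform nonconstant monomials of degree at most $D$. Compare $\lambda_0=L/N_t$ with $\lambda_1=(L+1)/N_t$. The two Poisson laws have total variation distance
$$O\Bigl(\frac{(\lambda_1-\lambda_0)N_n}{\sqrt{\lambda_0N_n}}\Bigr)=O\Bigl(\sqrt{\frac{N_n}{N_tL}}\Bigr).$$
Counting monomials degree by degree gives $N_n/N_t\le(n/t)^D\le n^{1/4}$, while $L\ge\sqrt n\log2$. So the values of $\mathbb P(d<t)$ at $\theta=0$ and $\theta=1$ differ by $o(1)$.

**Part 3.** If $t_*\ge1$, Theorem 1 gives $\mathbb P(d<t_*)\le e^{-\mu_{t_*}}+o(1)\to0$. Applying (3) at $t_*+1$ gives $\mathbb P(d\ge t_*+2)\to0$.

**Part 4.** Put $t=t_*$ and $L_s=\log\binom ns$, and fix $0<\delta<1/3$.

For the upper bound let $s=\lceil(1+\delta)(t+1)\rceil$. We may assume $s<n$. Since $\mu_{t+1}<\log n$, we have $\lambda N_{t+1}\ge L_{t+1}/2$. By (1), $N_s/N_{t+1}\to\infty$, and concavity gives $L_s\le2L_{t+1}$. So eventually $\lambda N_s\ge2L_s$, and $\mathbb P(d\ge s)\le\mu_s\le1/n$.

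For the lower bound let $s=\lfloor(1-\delta)t\rfloor$. Scan the variables in order, adding each one to the current set if the set stays independent. Each step examines only monomials not examined before. While the set has fewer than $s$ elements, a step succeeds with conditional probability at least $q=\exp(-\lambda(N_s-N_{s-1}))$.

Let $b=\min(t,D)$, so $b\to\infty$. We have $\lambda R_t\le2\lambda N_t\le2t(a+1)$ and $(1+D/t)^t\ge2^b$. By (1),
$$\lambda(N_s-N_{s-1})=\lambda R_s\frac{D}{D+s}\le2(a+1)\frac{tD}{D+s}\,2^{-\delta b}\le4b\,2^{-\delta b}(a+1)=o(a+1).$$
Since $n=te^a$, it follows that $nq\ge(1-o(1))t$. Comparison with $\mathrm{Bin}(n,q)$ shows that a.a.s. the set reaches size $s$. ∎

## 4. Constructing an associated prime

**Lemma 5.** Let $1\le k\le n$ and $u\in\mathbb R_{\ge0}^k$. Suppose that

- **(C1)** every $\alpha\in B$ has $\alpha_i>u_i$ for some $i\le k$;
- **(C2)** for every $i\le k$, some $\alpha\in B$ has $\alpha_j\le u_j$ for all $j\in[k]\setminus\{i\}$.

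Then $\operatorname{pd}S/I\ge k$.

*Proof.* Let $f=\prod_{i\le k}x_i^{\lfloor u_i\rfloor}\prod_{i>k}x_i^D$. The ideal $I:f$ is generated by monomials in $x_1,\dots,x_k$. It is proper by (C1), and it contains a power of each of these variables by (C2). Since $S/(I:f)$ embeds in $S/I$, the prime $(x_1,\dots,x_k)$ is associated to $S/I$. Hence $\operatorname{depth}S/I\le n-k$, and the Auslander–Buchsbaum formula applies. ∎

We first find such a vector, with some margin, in a continuous model with only $O(k)$ points. With so few points, a fixed choice of $u$ leaves some points violating (C1) and some coordinates violating (C2). We repair both defects adaptively.

Condition (C2) is related to envy-free house allocation, with variables as agents and generators as houses. The repair process is inspired by the algorithms analysed in [11, 12]. That problem has no counterpart of (C1).

Put $K_0=\exp(12e^7)$. An *exponential vector* is a vector of independent $\mathrm{Exp}(1)$ coordinates.

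**Lemma 6.** There are absolute constants $\eta,c_0>0$ with the following property. Let $k\to\infty$ and $K_0k\le\nu\le4K_0k$. Take $\mathrm{Poisson}(\nu)$ independent exponential vectors in $\mathbb R^k$. Then a.a.s. there is $v\in(\eta,\infty)^k$ such that:

1. every point $E$ has $E_i\ge v_i+\eta$ for some $i$;
2. for every $i$, some point $E$ has $E_j\le v_j-\eta$ for all $j\ne i$;
3. the box $\prod_i[0,v_i-\eta]$ has exponential measure at least $c_0$.

*Proof.* Change coordinates by $g_i=-k\log(1-e^{-E_i})$. This map is decreasing, and the $g_i$ are independent exponentials of mean $k$. Put
$$A=\log(\nu/k),\qquad\kappa=e^{-12}.$$
Then $A\ge12e^7$ and $\kappa(A+2)\le1$. We will find numbers $\ell_i\ge A$ such that:

- **(a)** every point $g$ has $g_i\le\ell_i$ for some $i$;
- **(b)** for every $i$, some point has $g_j>(1+\kappa)\ell_j$ for all $j\ne i$;
- **(c)** $(1+\kappa)\ell_i\le A+2+\rho_i$, where $\rho_i\ge0$ and $\sum\rho_i\le5k$.

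**Step 1: classifying the points.** The *owner* of a point is the index of its smallest coordinate. A point owned by $j$ is

- *free* if $g_j>A$;
- *private* if $g_j\le A$ and all its other coordinates exceed $A+2$;
- *spare* if $A+1<g_j\le A+2$ and all its other coordinates exceed $A+2$.

Spare points are free. Points with different owners form independent Poisson processes. By direct integration, the numbers of free, private and spare points owned by $j$ have means $1$, at least $Ae^{-2}$, and at least $e^{-2}$, respectively.

Call $j$ a *donor* if it owns exactly one free point and that point is spare. Denote that point by $g^{(j)}$. Each $j$ is a donor with probability at least $e^{-3}$.

Let $y_j$ be the largest value of $g_j-A$ over the free points owned by $j$, or $0$ if there are none. The sum of these excesses over all free points is a sum of $\mathrm{Poisson}(k)$ independent $\mathrm{Exp}(1)$ variables. Hence a.a.s.
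$$\sum_j\lceil2y_j\rceil\le4k. \tag{4}$$

**Step 2: probes.** Call the private and spare points *marked*. Condition on everything except the non-owner coordinates of the marked points. These coordinates, minus $A+2$, are then independent exponentials of mean $k$.

Let $q=1-e^{-1/k}$. Attach to each marked point $g$ independent $\mathrm{Bernoulli}(q)$ variables $\xi_{g,i,r}$, for $i\in[k]$ and $r\ge1$. When $i$ is not the owner of $g$, choose them so that the first success occurs at $r=\lceil g_i-A-2\rceil$. When $i$ is the owner, they are auxiliary.

The $r$th *probe* of $i$ reveals $\xi_{g,i,r}$ for all marked $g$. It *hits* the points for which this value is 1. Let $\rho_i$ be the number of probes of $i$ made so far, and put
$$\ell_i=\frac{A+2+\rho_i}{1+\kappa}.$$
If $i$ is not the owner of a marked point $g$, then:

- if no probe of $i$ has hit $g$, we have $g_i>(1+\kappa)\ell_i$;
- if the $r$th probe of $i$ hit $g$, we have $g_i\le A+2+r$.

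An index is *safe* if it owns a private point that no probe has hit. An index $i$ is *satisfied* if it is safe, or if there is a safe donor $j$ whose point $g^{(j)}$ has been hit exactly once, by the $r$th probe of $i$, with $A+2+r\le\ell_i$.

The procedure is as follows. First probe each $j$ exactly $\lceil2y_j\rceil$ times, which ensures $\ell_j\ge A+y_j$. Then, while some index is unsatisfied, probe the least such index.

**Step 3: stopping gives (a)–(c).** Suppose the procedure stops within $5k$ probes. For each unsafe $i$, choose a donor $j(i)$ as in the definition of "satisfied", and reset $\ell_{j(i)}$ to $A$. Only safe indices are reset. Property (c) is clear.

For (a), every point is covered by its owner, except possibly the points $g^{(j(i))}$. The point $g^{(j(i))}$ is covered by $i$.

For (b), a safe index uses its unhit private point. An unsafe index $i$ uses $g^{(j(i))}$. No probe of another index has hit that point, and its owner's coordinate exceeds $A+1\ge(1+\kappa)A$.

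**Step 4: the procedure stops.** Truncate the procedure, or pad it with probes of index 1, so that exactly $5k$ probes are made. Each probe reveals fresh independent variables. So, despite the adaptive choices, each probe hits each marked point independently with probability $q$.

Let $W$ be the set of indices that are unsafe after the $5k$ probes. The numbers of unhit private points of the various indices are independent Poisson variables, with mean at least $Ae^{-2}(1-q)^{5k}=Ae^{-7}\ge12$. Hence a.a.s.
$$|W|\le2e^{-12}k. \tag{5}$$

Consider the event that $j$ is a donor and $g^{(j)}$ is hit exactly once, by one of the last $k$ probes. These events are independent over $j$, and each has probability at least
$$e^{-3}kq(1-q)^{5k-1}\ge e^{-8}.$$
The corresponding hitting times are independent and uniform among the last $k$ probes. The expected number of distinct such times is at least $k(1-\exp(-e^{-8}))>2e^{-9}k$. By the bounded differences inequality, a.a.s. there are at least $e^{-9}k$ of them.

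Call one of the last $k$ probes *lucky* if it is the only probe hitting $g^{(j)}$ for some donor $j\notin W$. Then a.a.s. at least $e^{-9}k-|W|$ probes are lucky.

Assume this bound, (4) and (5), and suppose the procedure has not stopped. Then each of the last $k$ probes is made on an unsatisfied index, which necessarily lies in $W$.

If the $r$th probe of $i$ is lucky, then $i$ is satisfied at every later time at which $\rho_i\ge r+\kappa(A+2+r)$. Its final count therefore obeys $\rho_i<r+2+\kappa r$. Applying this to the first lucky probe of $i$ shows that $i$ has at most $3+\kappa\rho_i$ lucky probes. Summing over $i\in W$ gives
$$e^{-9}k\le4|W|+5\kappa k\le13e^{-12}k.$$
This is false, since $e^3>13$. So the procedure a.a.s. stops within $5k$ probes.

**Step 5: changing coordinates back.** The inverse coordinate map is $\psi(z)=-\log(1-e^{-z/k})$. For $0<z\le6k$,
$$-z\psi'(z)=\frac{z/k}{e^{z/k}-1}\ge\frac1{70}.$$
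By (c), $(1+\kappa)\ell_i\le6k$ for large $k$. Hence $\psi(\ell_i)-\psi((1+\kappa)\ell_i)\ge2\eta$, where $\eta=\log(1+\kappa)/140$.

Put $v_i=\psi((1+\kappa)\ell_i)+\eta$. Then (a) and (b) give properties 1 and 2. The box in property 3 has measure
$$\exp\Bigl(-\frac1k\sum_i(1+\kappa)\ell_i\Bigr)\ge e^{-A-7}\ge\frac{e^{-7}}{4K_0}=:c_0 .\qquad∎$$

The next lemma transfers this to exponent vectors. It uses the classical continuous-time embedding of Pólya's urn. Fix an integer $K\ge\max(2K_0,24/\eta)$.

**Lemma 7.** Let $s$ be large, $D\ge Ks$ and $(1-4/s)D\le D'\le D$. Put $w=1/\log(1+s/D)$. A uniform element $\alpha$ of $\{\alpha\in\mathbb N^s:|\alpha|\le D'\}$ can be coupled with an exponential vector $E$ so that
$$\mathbb P\bigl(\max_i|\alpha_i-wE_i|\ge\eta w\bigr)=O(s^{-3}).$$

*Proof.* For $0\le i\le s$, take independent unit-rate Poisson processes $P_i$ and independent $\mathrm{Exp}(1)$ variables $F_i$. Put $G_i(x)=P_i(xF_i)$. The processes $G_i$ are independent, and an increment of $G_i$ over an interval of length $x$ is geometric on $\mathbb N$ with mean $x$.

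Given the $F_i$, the successive jumps carry independent labels with probabilities $F_i/\sum_jF_j$. This probability vector is uniform on the simplex. By the Dirichlet integral, the vector $(G_0,\dots,G_s)$ at the $D'$th jump is uniform among the weak compositions of $D'$. Let $\alpha$ consist of its last $s$ coordinates.

Put $\tau=D/s$ and $\tau_\pm=(1\pm s^{-1/3})\tau$. The variables $G_i(\tau_\pm)/\tau$ have uniformly exponential tails. By Bernstein's inequality, the $D'$th jump lies in $[\tau_-,\tau_+]$ except with probability $\exp(-\Omega(s^{1/3}))$. When it does,
$$|\alpha_i-G_i(\tau)|\le G_i(\tau_+)-G_i(\tau_-).$$
The right side is geometric with mean $2s^{-1/3}\tau$. It is at least $\eta\tau/2$ with probability at most
$$\Bigl(1+\frac{s^{1/3}}{2\tau}\Bigr)^{-\eta\tau/2}\le\Bigl(1+\frac{s^{1/3}}{2K}\Bigr)^{-\eta K/2}=O(s^{-4}).$$

Finally, $(G_i(\tau))_{i=1}^s$ has the same law as $(\lfloor wE_i\rfloor)_{i=1}^s$, so we may take the two vectors equal. Since $w\ge\tau\ge K$, we have $\eta\tau/2+1\le\eta w$. A union bound over $i$ finishes the proof. ∎

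## 5. Proof of Theorem 3

Since $m\to\infty$ and $n\le D$, we have $D\to\infty$. The upper bound in part 1 follows from Hilbert's syzygy theorem, the Taylor resolution and the concentration of $|B|$.

Whenever $\operatorname{pd}S/I=n$, the depth is zero and part 2 holds. The formula $\mathbb P(d=0)=(1-(1-p)^D)^n$ is [1, Theorem 3.2]: it is the probability that $B$ contains a power of every variable.

Let $\Pi$ be a Poisson process with intensity $\lambda$ at each $\alpha\in\mathbb N^n$ with $|\alpha|\le D$. Take $B$ to be its support with the origin removed. It suffices to verify (C1) and (C2) for $\Pi$, because (C1) excludes the origin.

If $\lambda R_n>4K_0n$, let $k+1$ be the least positive integer $s$ with $\lambda R_s>4K_0s$. By passing to subsequences, we may assume that one of the following three cases holds throughout.

### Case 1: $\nu:=\lambda R_n\le4K_0n$

Since $\nu\ge m$, we have $n\to\infty$. In this case set $k=\min(n,\lfloor\nu/K_0\rfloor)$. Then $k\to\infty$ and $K_0k\le\nu\le4K_0k$.

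Attach an exponential vector to each point of $\Pi$, independently, using Lemma 7 with $s=n$. There are $O(n)$ points in expectation, so a.a.s. all the couplings succeed. Apply Lemma 6 to the first $k$ coordinates. Then $u=wv$ satisfies (C1) and (C2), so
$$\operatorname{pd}S/I\ge k\ge\min(n,m/K).$$

It remains to prove part 2 when $k<n$. In that case $\nu<K_0(k+1)$. By (1), the expected number of generators involving none of $x_1,\dots,x_{k-1}$ is at most $\nu2^{-(k-1)}\to0$. So a.a.s. $\operatorname{ht}I<k\le\operatorname{pd}S/I$. Thus $d>0$ and $S/I$ is not Cohen–Macaulay.

### Case 2: $\lambda R_n>4K_0n$ and $k\to\infty$

Here $\lambda R_k\le4K_0k$ and
$$\lambda R_k=\lambda R_{k+1}\frac{k+1}{D+k+1}\ge\frac{2K_0k^2}{D}. \tag{6}$$
A *layer* is a set of exponent vectors with prescribed $\alpha_{k+1},\dots,\alpha_n$. Every layer has intensity at most $\lambda R_k$.

Let $Q_b$ be the set of exponent vectors supported in $[k+1]$ with $\alpha_{k+1}\le b$. Among all exponent vectors supported in $[k+1]$, the proportion outside $Q_{\lfloor D/k\rfloor}$ is
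$$\prod_{i=1}^{k+1}\Bigl(1-\frac{\lfloor D/k\rfloor+1}{D+i}\Bigr)\le\Bigl(1-\frac1{2k}\Bigr)^{k+1}<\frac34 .$$
So the least $b$ for which $Q_b$ has intensity $\nu\ge K_0k$ satisfies $b\le D/k$. The layers of $Q_b$ have nonincreasing sizes, so minimality of $b$ gives $\nu\le4K_0k$. Also
$$(b+1)\lambda R_k\ge K_0k. \tag{7}$$

Expose $\Pi$ only on $Q_b$. Apply Lemma 7 with $s=k$ and $D'=D-\alpha_{k+1}$ to each point. Then apply Lemma 6 to obtain $v$, and set
$$u=(wv_1,\dots,wv_k,\ b,\ 0,\dots,0)\in\mathbb R^n.$$
Every point outside $Q_b$ exceeds $u$ in some coordinate. So a.a.s. $u$ satisfies (C1), and satisfies (C2) for each $i\le k$, where both conditions now refer to all $n$ coordinates.

For $i>k$ we use the unexposed part of $\Pi$, which is independent of $u$. Consider a layer whose prescribed coordinates sum to at most $4D/k$. It has at least $(1-4/k)^kR_k$ elements. By Lemma 7 and property 3 of Lemma 6, a proportion at least $c_0/2$ of them have $\alpha_j\le u_j$ for all $j\le k$. These elements therefore have intensity $\Omega(\lambda R_k)$.

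Use the layers with $D/k<\alpha_i\le3D/k$ and with $\alpha_j\le u_j$ for all $j>k$, $j\neq i$. They lie outside $Q_b$.

- For $i=k+1$ there are at least $D/k$ such layers. By (6), the points witnessing (C2) have intensity $\Omega(k)$.
- For $i>k+1$ there are at least $(b+1)D/k$ such layers. By (7), the witnesses have intensity $\Omega(D)$.

Thus (C2) fails for some $i>k$ with probability at most $e^{-\Omega(k)}+ne^{-\Omega(D)}\to0$. By Lemma 5, a.a.s. $\operatorname{pd}S/I=n$.

### Case 3: $\lambda R_n>4K_0n$ and $k$ is constant

We may assume that $s=\min(n,k+2)$ is constant. Then $\lambda R_s\to\infty$. Indeed, if $s=n$ this follows from $m\to\infty$, and otherwise it follows from $R_{k+2}/R_{k+1}\to\infty$. Hence $\Lambda:=\lambda D^s\to\infty$. Put
$$\varepsilon=\max(\Lambda^{-1/(2s)},D^{-1/2})\to0.$$

If $\lambda>\varepsilon$, then $\mathbb P(d>0)\le ne^{-\sqrt D}\to0$, and we are done.

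Otherwise let $b=\lceil(\varepsilon/\lambda)^{1/s}\rceil$. Then
$$\varepsilon\le\lambda b^s\le2^s\varepsilon,\qquad b\le2\varepsilon^2D.$$
Set $u_i=b-1$ for $i\le s$ and $u_i=0$ for $s<i\le n$. Condition (C1) fails with probability at most $2^s\varepsilon\to0$.

For (C2) at $i$, use the vectors with $D/4\le\alpha_i\le D/2$ and $\alpha_j\le u_j$ for $j\ne i$. For large $D$ they have degree at most $D$. Their intensity is at least

- $\lambda b^{s-1}D/5\ge1/(10\varepsilon)$ if $i\le s$;
- $\lambda b^sD/5\ge\sqrt D/5$ if $i>s$.

So (C2) fails with probability at most $se^{-1/(10\varepsilon)}+ne^{-\sqrt D/5}\to0$. Again a.a.s. $\operatorname{pd}S/I=n$. ∎

## References

1. J. A. De Loera, S. Petrović, L. Silverstein, D. Stasi, D. Wilburne, *Random monomial ideals*, J. Algebra 519 (2019); arXiv:1701.07130.
2. D. Wilburne, *Quantifying uncertainty in random algebraic objects using discrete methods*, PhD thesis, Illinois Institute of Technology.
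3. L. Silverstein, D. Wilburne, J. Yang, *Asymptotic degree of random monomial ideals*, arXiv:2009.05174.
4. J. A. De Loera, S. Hoşten, R. Krone, L. Silverstein, *Average behavior of minimal free resolutions of monomial ideals*, Proc. Amer. Math. Soc. 147 (2019), 3239–3257.
5. D. Munoz George, H. Muñoz-George, K. Muñoz George, *Probabilities of random monomial ideals associated to large graphs*, arXiv:2601.06739.
6. T. Bohman, J. Hofstad, *Two-point concentration of the independence number of the random graph*, Forum Math. Sigma 12 (2024).
7. S. Vakhrushev, *Concentration of the hypergraph's weak independence number*, arXiv:2510.15117.
8. J. Deering, A. Godbole, W. Jamieson, L. Petito, *Sharp concentration of hitting size for random set systems*, arXiv:1201.5097.
9. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.
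10. C. M. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980), 119–128.
11. J. Gan, W. Suksompong, A. A. Voudouris, *Envy-freeness in house allocation problems*, arXiv:1905.00468.
12. P. Manurangsi, W. Suksompong, *Closing gaps in asymptotic fair division*, arXiv:2004.05563.
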